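\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{{\rm H}}
\newcommand{\bb}{{\rm b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:} }{\hfill$\Box$\medskip}

\begin{document}

\title{The comparison principle for interacting gases via transport onto a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Agueh, Ghoussoub and Kang showed that one inequality, involving the free energies of two densities, their Wasserstein distance, their barycentres and an entropy production, contains the Sobolev, logarithmic Sobolev, Talagrand and HWI inequalities. We give an elementary proof of their theorem in its full generality. The target density is rounded to a lattice, so that the transport takes finitely many values and is found by maximizing a function of finitely many variables. The internal energy is then estimated by summation by parts along coordinate lines and H\"older's inequality. The proof needs neither Brenier's theorem, nor Alexandrov's theorem, nor a Jacobian equation.

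\tableofcontents

\section{Introduction}

Since McCann's discovery of displacement convexity \cite{Mc}, mass transport has become a standard route to sharp geometric inequalities. Examples are the HWI inequality of Otto and Villani \cite{OV}, its later proofs and extensions \cite{C,CGH,CMV}, and the proof of the sharp Sobolev inequality by Cordero-Erausquin, Nazaret and Villani \cite{CNV}. Agueh, Ghoussoub and Kang \cite{AGK} gathered these results into a single comparison principle.

Their proof is brief because it rests on four substantial facts: Brenier's theorem \cite{Br}, which gives an optimal map $\nabla\psi$ with $\psi$ convex; Alexandrov's theorem, which gives $\psi$ a Hessian almost everywhere; McCann's theorem \cite{Mc} that this Hessian satisfies the Monge--Amp\`ere equation; and the domination of its trace by the distributional Laplacian of $\psi$. The purpose of this paper is to prove the principle without any of them. We use only Fubini's theorem, dominated convergence, integration by parts for Lipschitz functions, and the inequalities of H\"older, Young and the arithmetic and geometric means.

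The framework is that of \cite{AGK}. Let $\Omega\subset\R^n$ be open and bounded, and let ${\cal P}(\Omega)$ be the set of probability densities on $\Omega$, extended by zero to $\R^n$. The following assumptions hold throughout.
\begin{itemize}
\item $F:[0,\infty)\to\R$ is differentiable on $(0,\infty)$, $F(0)=0$, and $A(s):=s^nF(s^{-n})$ is convex and non-increasing on $(0,\infty)$. The {\it pressure} is $P_F(r):=rF'(r)-F(r)$, with $P_F(0):=0$.
\item $V,W\in C^2(\R^n)$, $W$ is even, and $D^2V\geq\lambda I$, $D^2W\geq\nu I$, where $\lambda,\nu\in\R$ have arbitrary signs.
\item $c$ is a {\it Young function}: it is $C^1$, strictly convex and superlinear on $\R^n$, with $c(0)=0$. Its Legendre transform is $c^*\geq0$.
\end{itemize}
The {\it free energy} $\HH^{F,W}_V:=\HH^F+\HH_V+\HH^W$ has the three parts
\[
\HH^F(\rho):=\int F(\rho)\,dx,\qquad \HH_V(\rho):=\int V\rho\,dx,\qquad
\HH^W(\rho):=\frac12\int (W\star\rho)\rho\,dx,
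\]
and $\HH^{F,W}_V(\rho_0|\rho_1):=\HH^{F,W}_V(\rho_0)-\HH^{F,W}_V(\rho_1)$. The {\it barycentre} is $\bb(\rho):=\int x\rho\,dx$. The {\it Wasserstein distance} $W_2(\rho_0,\rho_1)$ is the infimum of $\|X-Y\|_2:=(\E|X-Y|^2)^{1/2}$ over pairs of random vectors with respective densities $\rho_0$ and $\rho_1$. We abbreviate
\[
D(\rho_0,\rho_1):=\frac{\lambda+\nu}{2}W_2^2(\rho_0,\rho_1)-\frac\nu2|\bb(\rho_0)-\bb(\rho_1)|^2 .
\]

Call $\rho\in{\cal P}(\Omega)$ {\it admissible} if ${\rm supp}\,\rho\subset\Omega$ and $P_F(\rho)\in W^{1,\infty}(\Omega)$. Then $P_F(\rho)$ has a compactly supported Lipschitz representative on $\R^n$, whose gradient vanishes a.e.\ on $\{\rho=0\}$. As in \cite{AGK}, we identify $\rho\nabla F'(\rho)$ with $\nabla P_F(\rho)$. On $\{\rho>0\}$ we thus set
\[
\xi_\rho:=\nabla\big(F'(\rho)+V+W\star\rho\big)=\frac{\nabla P_F(\rho)}{\rho}+\nabla V+\nabla W\star\rho .
\]
The {\it entropy production} and the {\it virial} of $\rho$ are
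\begin{align*}
{\cal I}_{c^*}(\rho|\rho_V)&:=\int c^*(-\xi_\rho)\,\rho\,dx\in[0,\infty],\\
R(\rho)&:=\int x\cdot\xi_\rho\,\rho\,dx=-n\int P_F(\rho)\,dx+\int x\cdot(\nabla V+\nabla W\star\rho)\,\rho\,dx .
\end{align*}
In Section \ref{sec2} we prove the following result, which is Theorem 2.1 of \cite{AGK}.

\medskip
\noindent{\bf The comparison principle:} For admissible $\rho_0$ and arbitrary $\rho_1\in{\cal P}(\Omega)$,
\[
\HH^{F,W}_{V+c}(\rho_0|\rho_1)+D(\rho_0,\rho_1)\leq \HH_c(\rho_0)+R(\rho_0)+{\cal I}_{c^*}(\rho_0|\rho_V).
\]
The sum $\HH_c+R$ is denoted $\HH^{-nP_F,\,2x\cdot\nabla W}_{c+\nabla V\cdot x}$ in \cite{AGK}. The superscript $2x\cdot\nabla W$ stands for the term $\int x\cdot(\nabla W\star\rho)\rho\,dx$, as it does in the proofs of Theorems 2.1 and 4.1 there.

The idea is to round $\rho_1$ to the lattice $h\Z^n$. The optimal map $T$ from $\rho_0$ to the rounded measure is constant on finitely many convex cells $C_i$. When a line in the $k$-th coordinate direction passes from one cell to the next, the component $T_k$ strictly increases, and so it increases {\it by at least $h$}. This observation gives the only new estimate that we need.

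\medskip
\noindent{\bf The lattice pressure estimate:} For Lipschitz $u\geq0$ with compact support,
\[
nh\sum_i\|u\|_{L^{n/(n-1)}(C_i)}\leq-\int T\cdot\nabla u\,dx+O(h).
\]
It takes the place of $n\int u\,(\det\nabla T)^{1/n}\leq-\int T\cdot\nabla u$. Neither density is smoothed, and the only approximation is the rounding, whose errors are explicit multiples of $h$. In Section \ref{sec3} we read off the general Sobolev and HWBI inequalities of \cite{AGK}.

Other ways around the analysis of the Brenier map are known. The Eulerian method of Otto and Westdickenberg \cite{OW} and Daneri and Savar\'e \cite{DS} works instead with nonlinear diffusion equations and the dynamical formula for $W_2$. The entropic interpolation proof of Gentil, L\'eonard, Ripani and Tamanini \cite{GLRT}, and Wu's short Gaussian argument (presented in \cite{CF}), concern the HWI inequality for $F(r)=r\log r$. Knothe's map \cite{K} is elementary, but its cost exceeds $W_2^2$ in general, which is the wrong direction when $\lambda+\nu<0$.

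Several of our ingredients are borrowed. Lemma \ref{gag} is Gagliardo's form \cite{G} of the Loomis--Whitney inequality \cite{LW}, and Lemma \ref{cells} is the variational construction of power diagrams of Aurenhammer, Hoffmann and Aronov \cite{AHA}; we include their short proofs. The use of a tangent line to $A$ comes from Agueh \cite{A}. The estimates for $V$ and $W$ are those of Cordero-Erausquin, Gangbo and Houdr\'e \cite{CGH}, and the last step, by Young's inequality, is that of \cite{AGK}. Matching pieces of equal mass goes back to the Hadwiger--Ohmann proof of the Brunn--Minkowski inequality \cite{HO}. The works closest to Lemma \ref{key} that we know are those of Hamamuki \cite{H} and of Petrache and G\'omez \cite{PG}. They bound the volume of such cells by a discrete Laplacian, in order to prove isoperimetric inequalities on graphs. Benamou, Carlier, M\'erigot and Oudet \cite{BCMO} use the same cells to discretize internal energies while preserving convexity.

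\section{Comparison of two states of an interacting gas}
\label{sec2}

\begin{theorem}[Agueh--Ghoussoub--Kang]
\label{main}
Let $\rho_0,\rho_1\in{\cal P}(\Omega)$, with $\rho_0$ admissible. Then
\begin{equation}
\label{eq:main}
\HH^{F,W}_{V+c}(\rho_0|\rho_1)+D(\rho_0,\rho_1)\leq \HH_c(\rho_0)+R(\rho_0)+{\cal I}_{c^*}(\rho_0|\rho_V).
\end{equation}
Equality holds if $\rho_0=\rho_1$ and $\xi_{\rho_0}+\nabla c=0$ a.e.\ on $\{\rho_0>0\}$.

In particular, suppose that $\rho_{V+c}\in{\cal P}(\Omega)$ and $K_{V+c}\in\R$ satisfy
\begin{equation}
\label{eq:stat}
F'(\rho_{V+c})+V+c+W\star\rho_{V+c}=K_{V+c}\quad\mbox{a.e.\ on }\{\rho_{V+c}>0\}.
\end{equation}
Then every admissible $\rho$ satisfies
\begin{equation}
\label{eq:part}
\HH^{F,W}_V(\rho)-R(\rho)+D(\rho,\rho_{V+c})\leq{\cal I}_{c^*}(\rho|\rho_V)-\HH^{P_F}(\rho_{V+c})-\HH^W(\rho_{V+c})+K_{V+c}.
\end{equation}
\end{theorem}

We begin with the two classical tools. Write $n':=n/(n-1)$, with $1':=\infty$, and let $\hat x_k\in\R^{n-1}$ be the point $x$ with its $k$-th coordinate deleted.

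\begin{lemma}[Gagliardo]
\label{gag}
If $f,g_1,\dots,g_n$ are measurable and $0\leq f(x)\leq g_k(\hat x_k)$ for all $x$ and $k$, then
\[
n\|f\|_{L^{n'}(\R^n)}\leq\sum_{k=1}^n\int_{\R^{n-1}}g_k .
\]
\end{lemma}

\begin{proof}
For $n=1$, $g_1$ is a constant and the claim is the hypothesis. For $n\geq2$, integrate $f^{n'}\leq\prod_kg_k^{1/(n-1)}$ in $x_1,\dots,x_n$ successively. At the $j$-th step the $j$-th factor does not depend on $x_j$, and we apply H\"older's inequality with equal exponents to the other $n-1$ factors. This gives $\int f^{n'}\leq\prod_k(\int g_k)^{1/(n-1)}$. Hence $\|f\|_{L^{n'}}$ is at most the geometric mean of the numbers $\int g_k$, and so at most their arithmetic mean.
\end{proof}

Given distinct points $y_1,\dots,y_N\in\R^n$ and weights $a\in\R^N$, define the {\it cells}
\[
C_i:=\{x\in\R^n:\ |x-y_i|^2-a_i<|x-y_j|^2-a_j\ \mbox{ for all }j\neq i\},
\]
and put $T:=y_i$ on $C_i$. Each defining inequality describes an open half-space. The cells are therefore open and convex, they are disjoint, and they cover $\R^n$ outside finitely many hyperplanes. Adding two defining inequalities gives
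\begin{equation}
\label{eq:mon}
(x'-x)\cdot(y_j-y_i)>0\qquad\mbox{for }x\in C_i,\ x'\in C_j,\ i\neq j.
\end{equation}

\begin{lemma}[Aurenhammer--Hoffmann--Aronov]
\label{cells}
Let $\rho_0\in{\cal P}(\Omega)$, and let $m_1,\dots,m_N>0$ have sum $1$. The weights can be chosen so that $\int_{C_i}\rho_0=m_i$ for all $i$. With this choice,
\begin{equation}
\label{eq:opt}
\int|x-T(x)|^2\rho_0\,dx\leq\E|X'-Y'|^2
\end{equation}
whenever $X'$ has density $\rho_0$ and $Y'$ equals $y_i$ with probability $m_i$.
\end{lemma}

\begin{proof}
The continuous function
\[
\Phi(a):=\int\min_i\big(|x-y_i|^2-a_i\big)\rho_0\,dx+\sum_im_ia_i
\]
is unchanged when one constant is added to all the $a_i$. On $\{\max_ia_i=0\}$ it is at most a constant plus $\sum_i m_ia_i$, and so tends to $-\infty$ at infinity. Thus $\Phi$ has a maximum point $a$. The minimum under the integral is $1$-Lipschitz in $a_i$, with derivative $-{\bf 1}_{C_i}(x)$ for a.e.\ $x$. By dominated convergence, $0=\partial_i\Phi(a)=m_i-\int_{C_i}\rho_0$.

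The left side of (\ref{eq:opt}) now equals $\Phi(a)$. The right side is at least $\Phi(a)$, because $|X'-Y'|^2\geq\min_j(|X'-y_j|^2-a_j)+a_i$ on the event $\{Y'=y_i\}$.
\end{proof}

The next lemma is where the lattice enters.

\begin{lemma}[Lattice pressure estimate]
\label{key}
Suppose that all the $y_i$ lie in $h\Z^n$, where $h>0$. Let $u\geq0$ be Lipschitz with compact support, and set $M:=\sum_k\int|\partial_ku|\,dx$. Then
\begin{equation}
\label{eq:key}
nh\sum_i\|u\|_{L^{n'}(C_i)}\leq-\int T\cdot\nabla u\,dx+hM .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_{ik}(\hat x_k):=\sup_{x_k\in\R}(u{\bf 1}_{C_i})(x)$. This function is lower semicontinuous, hence measurable.

Fix $k$. Almost every line $L$ in the $k$-th coordinate direction meets the exceptional hyperplanes in finitely many points. The cells that meet such a line cut it into consecutive intervals $J_l=(s_{l-1},s_l)$, one for each cell, where $-\infty=s_0<\dots<s_p=\infty$. On $J_l$ the component $T_k$ has a constant value $\tau_l\in h\Z$. By (\ref{eq:mon}) we have $\tau_{l+1}>\tau_l$, and therefore $\tau_{l+1}-\tau_l\geq h$. Regard $u$ as a function on $L$, with $u(s_0)=u(s_p)=0$. Summation by parts gives
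\[
-\int_LT_k\,\partial_ku=\sum_{l=1}^{p-1}(\tau_{l+1}-\tau_l)\,u(s_l)\geq h\sum_{l=1}^pu(s_l)
\geq h\sum_{l=1}^p\Big(\sup_{J_l}u-\int_{J_l}|\partial_ku|\Big).
\]
The right side is $h\sum_ig_{ik}(\hat x_k)-h\int_L|\partial_ku|$. Integrating over $\hat x_k$ and summing over $k$, we get
\[
h\sum_i\sum_k\int_{\R^{n-1}}g_{ik}\leq-\int T\cdot\nabla u\,dx+hM .
\]
Now apply Lemma \ref{gag} to each of the functions $u{\bf 1}_{C_i}$.
\end{proof}

The assumption on $F$ is used through a single pointwise inequality. Since $A'(s)=-ns^{n-1}P_F(s^{-n})\leq0$, we have $P_F\geq0$. For $r,t>0$, the value of $A$ at $t^{-1/n}$ lies above the tangent line at $r^{-1/n}$. Multiplied by $rt$, this reads
\begin{equation}
\label{eq:tan}
t\,\big(F(r)+nP_F(r)\big)\leq rF(t)+n\,r^{1/n}P_F(r)\,t^{1-1/n}.
\end{equation}
The inequality is trivially true if $r=0$ or $t=0$ (with $0^0:=1$). Taking $r=1$ shows that $F(\rho)$ has an integrable negative part for every $\rho\in{\cal P}(\Omega)$, so that $\HH^F(\rho)\in(-\infty,\infty]$. Taking $t=1$ then shows that $\HH^F(\rho)$ is finite when $\rho$ is admissible.

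We can now compare the three energies along one nearly optimal coupling.

\begin{lemma}
\label{energy}
Let $\rho_0,\rho_1$ be as in Theorem \ref{main}, let $u:=P_F(\rho_0)$, and let $M$ be as in Lemma \ref{key}. For each $h>0$ there are random vectors $X,Y$ with densities $\rho_0,\rho_1$ such that $Z:=Y-X$ satisfies
\begin{equation}
\label{eq:cost}
W_2(\rho_0,\rho_1)\leq\|Z\|_2\leq W_2(\rho_0,\rho_1)+2h\sqrt n
\end{equation}
and
\begin{align}
\HH^F(\rho_1)-\HH^F(\rho_0)&\geq\E\Big[Z\cdot\frac{\nabla u(X)}{\rho_0(X)}\Big]-2hM,\label{eq:F}\\
\HH_V(\rho_1)-\HH_V(\rho_0)&\geq\E\big[Z\cdot\nabla V(X)\big]+\frac\lambda2\E|Z|^2,\label{eq:V}\\
\HH^W(\rho_1)-\HH^W(\rho_0)&\geq\E\big[Z\cdot(\nabla W\star\rho_0)(X)\big]+\frac\nu2\big(\E|Z|^2-|\E Z|^2\big).\label{eq:W}
\end{align}
\end{lemma}

\begin{proof}
List the finitely many cubes $Q_i=y_i+[0,h)^n$, $y_i\in h\Z^n$, for which $m_i:=\int_{Q_i}\rho_1>0$. Put $q:=y_i$ on $Q_i$, and take the cells of Lemma \ref{cells}. Let $(X,Y)$ have the joint density
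\[
\sum_i\frac1{m_i}\,(\rho_0{\bf 1}_{C_i})(x)\,(\rho_1{\bf 1}_{Q_i})(y).
\]
Its marginals are $\rho_0$ and $\rho_1$, and each coordinate of $Y-T(X)$ lies in $[0,h)$. For any other pair $(X',Y')$ with these marginals, (\ref{eq:opt}) gives
\[
\|Z\|_2\leq\|X-T(X)\|_2+h\sqrt n\leq\|X'-q(Y')\|_2+h\sqrt n\leq\|X'-Y'\|_2+2h\sqrt n .
\]
This proves (\ref{eq:cost}).

\medskip
\noindent{\bf (1) Internal energy.} Put $r=\rho_0(x)$ and $t=\rho_1(y)$ in (\ref{eq:tan}), and integrate over $C_i\times Q_i$:
\[
m_i\int_{C_i}\big(F(\rho_0)+nu\big)\leq m_i\int_{Q_i}F(\rho_1)+n\int_{C_i}\rho_0^{1/n}u\int_{Q_i}\rho_1^{1-1/n}.
\]
By H\"older's inequality, the last two integrals are at most $m_i^{1/n}\|u\|_{L^{n'}(C_i)}$ and $h\,m_i^{1-1/n}$ respectively. Divide by $m_i$, sum over $i$, and use Lemma \ref{key}:
\[
\HH^F(\rho_0)+n\int u\leq\HH^F(\rho_1)+nh\sum_i\|u\|_{L^{n'}(C_i)}\leq\HH^F(\rho_1)-\int T\cdot\nabla u+hM .
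\]
Since $n\int u=-\int x\cdot\nabla u$, and $\nabla u=0$ a.e.\ on $\{\rho_0=0\}$, this says that
\[
\HH^F(\rho_1)-\HH^F(\rho_0)\geq\E\Big[(T(X)-X)\cdot\frac{\nabla u(X)}{\rho_0(X)}\Big]-hM .
\]
Replacing $T(X)$ by $Y$ changes the expectation by at most $hM$, and (\ref{eq:F}) follows.

\medskip
\noindent{\bf (2) Potential energy.} Take expectations in Taylor's inequality $V(Y)-V(X)\geq Z\cdot\nabla V(X)+\frac\lambda2|Z|^2$.

\medskip
\noindent{\bf (3) Interaction energy.} Let $(\tilde X,\tilde Y)$ be an independent copy of $(X,Y)$, and put $\tilde Z:=\tilde Y-\tilde X$. By Taylor's inequality,
\[
\frac12\E\big[W(Y-\tilde Y)-W(X-\tilde X)\big]\geq\frac12\E\big[(Z-\tilde Z)\cdot\nabla W(X-\tilde X)\big]+\frac\nu4\E|Z-\tilde Z|^2 .
\]
The left side is $\HH^W(\rho_1)-\HH^W(\rho_0)$. Since $\nabla W$ is odd, exchanging the two copies shows that the first term on the right is $\E[Z\cdot(\nabla W\star\rho_0)(X)]$. Finally, $\E|Z-\tilde Z|^2=2\E|Z|^2-2|\E Z|^2$.
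\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\HH^F(\rho_1)$ and ${\cal I}_{c^*}(\rho_0|\rho_V)$ are finite, since otherwise (\ref{eq:main}) is trivial. Write $\xi:=\xi_{\rho_0}(X)$. Add (\ref{eq:F})--(\ref{eq:W}), and use $\E Z=\bb(\rho_1)-\bb(\rho_0)$. The bound (\ref{eq:cost}) is two-sided, so for either sign of $\lambda+\nu$ we obtain
\begin{equation}
\label{eq:sum}
\HH^{F,W}_V(\rho_0|\rho_1)+D(\rho_0,\rho_1)\leq\E[(X-Y)\cdot\xi]+O(h)\qquad(h\to0).
\end{equation}
Here $\E[X\cdot\xi]=R(\rho_0)$, while Young's inequality gives
\[
-\E[Y\cdot\xi]\leq\E\,c(Y)+\E\,c^*(-\xi)=\HH_c(\rho_1)+{\cal I}_{c^*}(\rho_0|\rho_V).
\]
Let $h\to0$ and add $\HH_c(\rho_0)-\HH_c(\rho_1)$ to both sides. This is (\ref{eq:main}).

If $\rho_0=\rho_1$, the left side of (\ref{eq:main}) vanishes. If also $\xi_{\rho_0}=-\nabla c$, the right side is $\int\big(c-x\cdot\nabla c+c^*(\nabla c)\big)\rho_0\,dx$, which vanishes by the equality case of Young's inequality.

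Finally, multiply (\ref{eq:stat}) by $\rho_{V+c}$ and integrate, using $rF'(r)=F(r)+P_F(r)$. As $P_F\geq0$ and $\HH^F>-\infty$, all the terms are finite, and
\[
\HH^{F,W}_{V+c}(\rho_{V+c})=K_{V+c}-\HH^{P_F}(\rho_{V+c})-\HH^W(\rho_{V+c}).
\]
Inserting this in (\ref{eq:main}), with $\rho_0=\rho$ and $\rho_1=\rho_{V+c}$, gives (\ref{eq:part}).
\end{proof}

\begin{remark}
{\rm The convexity of $\Omega$, which is assumed in \cite{AGK}, was not used. The support condition on $\rho_0$ served only to make $P_F(\rho_0)$ Lipschitz on $\R^n$ after extension by zero. Some condition of this kind is needed, in the equality statement as well. For example, let $\Omega$ be the unit ball, $F(r)=r\log r$ and $V=W=0$, and let $\rho_0=\rho_1$ be proportional to $e^{-c}$ on $\Omega$. Then the left side of (\ref{eq:main}) is $0$, while the right side, with the integrals over $\Omega$ and $R=-n\int_\Omega P_F(\rho_0)$, is $-\int_{\partial\Omega}\rho_0<0$.}
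\end{remark}

\section{The Sobolev and HWBI inequalities}
\label{sec3}

The applications in \cite{AGK} now rest on the elementary argument above. We record the two general inequalities from which most of them are derived.

\begin{corollary}[General Sobolev inequality \cite{AGK}]
Suppose that $\rho_c\in{\cal P}(\Omega)$ satisfies $F'(\rho_c)+c=K_c$ a.e.\ on $\{\rho_c>0\}$. Then every admissible $\rho$ satisfies
\[
\HH^{F+nP_F}(\rho)\leq\int c^*\big(-\nabla F'(\rho)\big)\rho\,dx+K_c .
\]
\end{corollary}

\begin{proof}
Take $V=W=0$ and $\lambda=\nu=0$ in (\ref{eq:part}), and recall that $P_F\geq0$.
\end{proof}

\begin{corollary}[HWBI inequality \cite{AGK}]
Let $\rho_0,\rho_1$ be as in Theorem \ref{main}, and suppose that $I_2(\rho_0|\rho_V):=\int|\xi_{\rho_0}|^2\rho_0\,dx$ is finite. Then
\[
\HH^{F,W}_V(\rho_0|\rho_1)+D(\rho_0,\rho_1)\leq W_2(\rho_0,\rho_1)\sqrt{I_2(\rho_0|\rho_V)} .
\]
\end{corollary}

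\begin{proof}
Apply the Cauchy--Schwarz inequality in (\ref{eq:sum}), use (\ref{eq:cost}), and let $h\to0$.
\end{proof}

\end{document}
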